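# Total Outcome Logic, One State at a Time: A Short Proof of Soundness and Relative Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total Outcome Logic (TOL), due to Li, Zilberstein, and Silva, specifies the terminating and nonterminating behavior of programs weighted over a semiring. We give a short, self-contained proof that it is sound and relatively complete. Completeness is proved for a single start state and extended to all preconditions by linearity, and loops are handled by one recurrence. The proof covers both conservative and indicative weights, and does not need the lower continuity hypothesis of the original. We also show that the printed definitions need a small correction, concerning where boundedness is imposed, without which the theorem is false.

## 1 Introduction

The basic guarantees of a program logic are soundness and relative completeness [4]. Their proofs tend to grow with the number of computational effects, since each language construct must be checked against each effect. Total Outcome Logic [10] has two effects, weighted branching and nontermination. Its main theorem is that derivability and validity coincide:

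$$\vdash\langle\varphi\rangle\,C\,\langle\psi\rangle\quad\Longleftrightarrow\quad\vDash\langle\varphi\rangle\,C\,\langle\psi\rangle .$$

The completeness proof in [10] computes the strongest postcondition of each construct for an arbitrary precondition. Such a precondition may already carry divergent weight, and its states may disagree on a guard. The cases for choice, tests, weights, and loops therefore each take the precondition apart and reassemble it.

Neither complication arises for a *single start state*, which has not diverged and gives each guard one value. Starting from one state, every construct needs just one application of its own rule. Moreover, every weighting is a linear combination of states and divergence, and the structural rules of TOL express exactly this linearity. So the decomposition can be done once, for all commands. Our contributions are the following.

- We obtain the semantics of loops, on all admissible inputs, from one recurrence (Section 2).
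- We prove soundness and relative completeness without computing strongest postconditions, projecting onto tests, or distinguishing tests from weights (Section 3).
- We recover the two subsumption theorems of [10] by one argument (Section 4).
- We show by examples that our correction is needed (Section 5). It requires boundedness of the precondition of the loop rule, rather than of every assertion; Remark 1 gives the details.

One lemma on limits is proved in Appendix A. We use no result of [10].

## 2 Weighted Program Semantics

The language and its interpretation are those of [10].

### 2.1 Weights and Weighting Functions

**Definition 2.1 (Weights).** Fix a partial semiring $\langle U,+,\cdot,0,1\rangle$. Addition may be undefined, while multiplication is total and distributes over defined sums. Write $u\le v$ if $u+w=v$ for some $w$. We assume that $\le$ is a directed-complete partial order with a top element $\top$, and that both operations preserve directed suprema in each argument. In particular, $\sup D+v$ is defined if $u+v$ is defined for all $u\in D$. The semiring must be one of two kinds:

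- *conservative:* $\top+u$ is defined only for $u=0$;
- *indicative:* addition is total, and $u\top=\top u=\top$ for all $u\ne0$.

An infinite sum is the supremum of its finite subsums, and is defined when they all are. Such sums can be regrouped, and multiplication distributes over them [8]. Exchanging two suprema shows that they commute with suprema of increasing sequences. We call this *monotone convergence*.

In the conservative case $\top=1$. Indeed, if $\top=1+w$, then $\top\top=\top+w\top$ is defined, so $w\le w\top=0$.

**Definition 2.2 (Weightings).** Let $\Sigma$ be a set of states, and let $\circlearrowleft\notin\Sigma$ denote divergence. A *weighting* is a map $m:\Sigma\cup\{\circlearrowleft\}\to U$ with countable support whose mass $|m|=\sum_xm(x)$ is defined. The set of weightings is $\mathcal W$.

Sums and scalar multiples of weightings are pointwise. We write $\eta(x)$ for the weighting that is $1$ at $x$ and $0$ elsewhere, and $m^\circ$ for $m$ with its weight at $\circlearrowleft$ set to $0$. A map $f:\Sigma\to\mathcal W$ extends to weightings by

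$$f^\dagger(m)=\sum_{\sigma\in\Sigma}m(\sigma)\cdot f(\sigma)+m(\circlearrowleft)\cdot\eta(\circlearrowleft).$$

This is always defined, since in the conservative case its mass is at most $|m|$. Regrouping and distributivity give the following identities whenever their left sides are defined:

$$\eta^\dagger=\mathrm{id},\qquad f^\dagger(\eta(\sigma))=f(\sigma),\qquad(f^\dagger\circ g)^\dagger=f^\dagger\circ g^\dagger,\tag{1}$$

$$f^\dagger\Big(\sum_tu_t\cdot m_t\Big)=\sum_tu_t\cdot f^\dagger(m_t),\qquad f^\dagger(\eta(\circlearrowleft))=\eta(\circlearrowleft),\tag{2}$$

$$(f+h)^\dagger(m)=f^\dagger(m)+h^\dagger(m^\circ).\tag{3}$$

**Definition 2.3 (Admissibility).** In the conservative case, every weighting is *admissible*. In the indicative case, $m$ is admissible if $m(\circlearrowleft)=\top$ or its support is a finite subset of $\Sigma$. A set of weightings, or a map into $\mathcal W$, is admissible if all its members or values are.

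In both cases, an admissible $m$ satisfies $m(\circlearrowleft)\top=m(\circlearrowleft)$.

**Lemma 2.4 (Closure).** *Admissibility is preserved by binary sums and left scaling. If $f$ and $m$ are admissible, so is $f^\dagger(m)$.*

*Proof.* Only the indicative case needs an argument. Divergence weight $\top$ survives addition and nonzero scaling. So either the result has divergence weight $\top$, or every weighting contributing to it, including $m$, is supported on a finite subset of $\Sigma$. In the latter case, so is the result. ∎

### 2.2 Syntax and Semantics

Commands are generated by

$$C::=\mathsf{skip}\mid a\mid\mathsf{assume}\ e\mid C_1;C_2\mid C_1+C_2\mid C^{\langle e,e'\rangle}.$$

A guard $e$ is a Boolean test or a constant weight. We use only that it denotes a map $[\![e]\!]:\Sigma\to U$. Each atomic action $a$ comes with an admissible map $[\![a]\!]:\Sigma\to\mathcal W$. The other commands denote

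$$\begin{aligned}
[\![\mathsf{skip}]\!]&=\eta,&[\![\mathsf{assume}\ e]\!](\sigma)&=[\![e]\!](\sigma)\cdot\eta(\sigma),\\
[\![C_1;C_2]\!]&=[\![C_2]\!]^\dagger\circ[\![C_1]\!],\qquad&[\![C_1+C_2]\!]&=[\![C_1]\!]+[\![C_2]\!],
\end{aligned}$$

and $[\![C^{\langle e,e'\rangle}]\!]$ is the least fixed point of

$$\Phi(f)(\sigma)=[\![e]\!](\sigma)\cdot f^\dagger([\![C]\!](\sigma))+[\![e']\!](\sigma)\cdot\eta(\sigma).$$

As in [10], we consider only commands for which the sums in these clauses are always weightings.

Maps are compared pointwise in the *fusion order*: $m\sqsubseteq m'$ if $m(\sigma)\le m'(\sigma)$ for all $\sigma\in\Sigma$ and $m(\circlearrowleft)\ge m'(\circlearrowleft)$. For a chain of weightings, $\lim_nm_n$ denotes the weighting obtained by taking suprema on $\Sigma$ and the infimum at $\circlearrowleft$. When it exists, it is the least upper bound of the chain.

### 2.3 Loops

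We need one continuity property, proved in Appendix A.

**Lemma 2.5 (Limits).** *Let $f_0\sqsubseteq f_1\sqsubseteq\cdots$ be admissible maps. Then $f(\sigma)=\lim_nf_n(\sigma)$ exists for every $\sigma$, and $f^\dagger(m)=\lim_nf_n^\dagger(m)$ for every admissible $m$.*

For a loop $L=C^{\langle e,e'\rangle}$ and a weighting $m$, we use the notation

$$g=[\![\mathsf{assume}\ e;C]\!],\qquad h=[\![\mathsf{assume}\ e']\!],\qquad m_n=(g^\dagger)^n(m).$$

**Lemma 2.6 (Unrolling).** *The least fixed points above exist, and every command has an admissible denotation. For every loop $L$ and admissible $m$,*

$$[\![L]\!]^\dagger(m)=\sum_{n\in\mathbb N}h^\dagger(m_n^\circ)+\inf_{n\in\mathbb N}\big(|m_n|\top\big)\cdot\eta(\circlearrowleft).\tag{4}$$

*Proof.* By induction on commands and Lemma 2.4, it suffices to treat a loop whose $g$ and $h$ are admissible. By (1) and (2), $\Phi(f)=f^\dagger\circ g+h$, which is monotone in $f$.

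Let $f_0(\sigma)=\top\cdot\eta(\circlearrowleft)$ be the least map, and put $f_{n+1}=\Phi(f_n)$. This is a chain of admissible maps. Let $f$ be its limit. Lemma 2.5, applied at $g(\sigma)$, gives $\Phi(f)(\sigma)=\lim_nf_{n+1}(\sigma)=f(\sigma)$. Every fixed point lies above each $f_n$, so $f=[\![L]\!]$.

By (1) and (3), we have the recurrence

$$f_{n+1}^\dagger(m)=h^\dagger(m^\circ)+f_n^\dagger(g^\dagger(m)).$$

Since $m_n$ is admissible, $f_0^\dagger(m_n)=|m_n|\top\cdot\eta(\circlearrowleft)$. Unfolding the recurrence therefore gives

$$f_n^\dagger(m)=\sum_{k<n}h^\dagger(m_k^\circ)+|m_n|\top\cdot\eta(\circlearrowleft).$$

The first summand is supported on $\Sigma$ and the second on $\{\circlearrowleft\}$, so Lemma 2.5, applied at $m$, yields (4).

It remains to check that $f(\sigma)$ is admissible in the indicative case. Take $m=\eta(\sigma)$ in (4). If no $m_n$ is zero, then $f(\sigma)(\circlearrowleft)=\top$. If $m_N$ is zero, so are all later $m_n$, and $f(\sigma)=f_N(\sigma)$ is admissible. ∎

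## 3 Total Outcome Logic

### 3.1 Assertions and Inference Rules

An *assertion* is a subset of $\mathcal W$, so disjunction and existential quantification are unions, conjunction is intersection, and implication is inclusion. The assertions $u\odot\varphi$ and $\varphi\odot u$ scale each member of $\varphi$ on the left and right. The assertion $\bigoplus_t\varphi_t$ consists of the weightings $\sum_tm_t$ with $m_t\in\varphi_t$. We put $\Uparrow^{(u)}=\{u\cdot\eta(\circlearrowleft)\}$.

**Definition 3.1 (Validity).** We write $\vDash\langle\varphi\rangle C\langle\psi\rangle$ if $[\![C]\!]^\dagger(m)\in\psi$ for all $m\in\varphi$.

The rules use the following side conditions.

- $\varphi\vDash\mathsf{true}$: every member of $\varphi$ vanishes at $\circlearrowleft$.
- $\varphi\vDash e=u$: in addition, $[\![e]\!]$ equals $u$ on the support of every member.
- $\zeta\vDash\mathsf{div}$: every member of $\zeta$ vanishes on $\Sigma$.
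- $(\psi_n)\rightsquigarrow\psi_\infty$: if $p_n\in\psi_n$ for all $n$, then $\sum_np_n\in\psi_\infty$.
- $(\theta_n)\Uparrow\zeta_\infty$: if $p_n\in\theta_n$ for all $n$, then $\inf_n(|p_n|\top)\cdot\eta(\circlearrowleft)\in\zeta_\infty$.

The *structural rules* are as follows, with $t$ ranging over an arbitrary set.

$$\frac{}{\langle\emptyset\rangle C\langle\varphi\rangle}\,\textsf{False}\qquad
\frac{}{\langle\varphi\rangle C\langle\mathcal W\rangle}\,\textsf{True}\qquad
\frac{}{\langle\Uparrow^{(u)}\rangle C\langle\Uparrow^{(u)}\rangle}\,\textsf{Div}\qquad
\frac{\langle\varphi\rangle C\langle\psi\rangle}{\langle u\odot\varphi\rangle C\langle u\odot\psi\rangle}\,\textsf{Scale}$$

$$\frac{\langle\varphi_1\rangle C\langle\psi_1\rangle\quad\langle\varphi_2\rangle C\langle\psi_2\rangle}{\langle\varphi_1\cup\varphi_2\rangle C\langle\psi_1\cup\psi_2\rangle}\,\textsf{Disj}\qquad
\frac{\langle\varphi_1\rangle C\langle\psi_1\rangle\quad\langle\varphi_2\rangle C\langle\psi_2\rangle}{\langle\varphi_1\cap\varphi_2\rangle C\langle\psi_1\cap\psi_2\rangle}\,\textsf{Conj}$$

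$$\frac{\forall t.\ \langle\varphi_t\rangle C\langle\psi_t\rangle}{\langle\bigoplus_t\varphi_t\rangle C\langle\bigoplus_t\psi_t\rangle}\,\textsf{Choice}\qquad
\frac{\forall t.\ \langle\varphi_t\rangle C\langle\psi_t\rangle}{\langle\bigcup_t\varphi_t\rangle C\langle\bigcup_t\psi_t\rangle}\,\textsf{Exists}$$

$$\frac{\varphi'\subseteq\varphi\quad\langle\varphi\rangle C\langle\psi\rangle\quad\psi\subseteq\psi'}{\langle\varphi'\rangle C\langle\psi'\rangle}\,\textsf{Consequence}$$

The *command rules* are:

$$\frac{}{\langle\varphi\rangle\mathsf{skip}\langle\varphi\rangle}\,\textsf{Skip}\qquad
\frac{\varphi\vDash e=u}{\langle\varphi\rangle\mathsf{assume}\ e\langle\varphi\odot u\rangle}\,\textsf{Assume}$$

$$\frac{\langle\varphi\rangle C_1\langle\theta\rangle\quad\langle\theta\rangle C_2\langle\psi\rangle}{\langle\varphi\rangle C_1;C_2\langle\psi\rangle}\,\textsf{Seq}\qquad
\frac{\varphi\vDash\mathsf{true}\quad\langle\varphi\rangle C_1\langle\psi_1\rangle\quad\langle\varphi\rangle C_2\langle\psi_2\rangle}{\langle\varphi\rangle C_1+C_2\langle\psi_1\oplus\psi_2\rangle}\,\textsf{Plus}$$

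$$\frac{\begin{array}{c}
\boxed{\varphi_0\oplus\zeta_0\text{ admissible}}\qquad(\psi_n)\rightsquigarrow\psi_\infty\qquad(\varphi_n\oplus\zeta_n)\Uparrow\zeta_\infty\\
\forall n.\quad\varphi_n\vDash\mathsf{true}\qquad\zeta_n\vDash\mathsf{div}\qquad\langle\varphi_n\rangle\mathsf{assume}\ e'\langle\psi_n\rangle\\
\forall n.\quad\langle\varphi_n\oplus\zeta_n\rangle\,\mathsf{assume}\ e;C\,\langle\varphi_{n+1}\oplus\zeta_{n+1}\rangle
\end{array}}{\langle\varphi_0\oplus\zeta_0\rangle\,C^{\langle e,e'\rangle}\,\langle\psi_\infty\oplus\zeta_\infty\rangle}\,\textsf{Iter}$$

As in [10], derivability $\vdash$ is relative to an oracle for the side conditions, and the valid triples about atomic actions are axioms.

**Remark 1 (Relation to the Printed System).** The main text of [10] confines all assertions to the class $\mathcal W^\infty$ of *bounded* weightings. These have finite support, or the largest divergence weight compatible with their weights on states. However, the completeness proof of [10] uses assertions outside this class, and Example 5.1 shows that it must.

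We let assertions and validity range over all of $\mathcal W$, and retain the restriction only as the boxed premise of Iter. For conservative weights this premise is vacuous. For Boolean weights it says exactly that $\varphi_0\oplus\zeta_0\subseteq\mathcal W^\infty$. For other indicative weights, admissibility also enforces the convention, stated in prose in [10, §2.2], that divergence has weight $0$ or $\top$.

We state Div as it is used in the proofs of [10]. The main text there has $u\top$ in place of $u$. Those instances are among ours, and they are the only ones that our completeness proof uses when the precondition is admissible.

### 3.2 Soundness and Relative Completeness

**Theorem 3.2 (Soundness).** *If $\vdash\langle\varphi\rangle C\langle\psi\rangle$, then $\vDash\langle\varphi\rangle C\langle\psi\rangle$.*

*Proof.* The atomic axioms are valid by definition. We check that each rule preserves validity.

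- **False, True, Disj, Conj, Exists, Consequence.** These hold for images of sets under any function $\mathcal W\to\mathcal W$.
- **Skip, Seq.** These follow from (1).
- **Div, Scale, Choice.** These follow from (2).
- **Plus.** Each $m\in\varphi$ equals $m^\circ$, so this follows from (3).
- **Assume.** Each $m\in\varphi$ is sent to $\sum_\sigma m(\sigma)u\cdot\eta(\sigma)=m\cdot u$.
- **Iter.** Let $m\in\varphi_0\oplus\zeta_0$, which is admissible. By induction, $m_n\in\varphi_n\oplus\zeta_n$ for all $n$. Since $\varphi_n\vDash\mathsf{true}$ and $\zeta_n\vDash\mathsf{div}$, the summand of $m_n$ lying in $\varphi_n$ is $m_n^\circ$. Hence $h^\dagger(m_n^\circ)\in\psi_n$. The two limit premises now put the two summands of (4) in $\psi_\infty$ and $\zeta_\infty$. ∎

Call $C$ *complete* if every valid triple about $C$ is derivable. Inside a triple, a weighting stands for the singleton assertion containing it.

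**Lemma 3.3 (One State Suffices).** *If $\vdash\langle\eta(\sigma)\rangle\,C\,\langle[\![C]\!](\sigma)\rangle$ for every $\sigma\in\Sigma$, then $C$ is complete.*

*Proof.* Fix $m\in\mathcal W$. Scale and Div give

$$\vdash\langle m(\sigma)\cdot\eta(\sigma)\rangle\,C\,\langle m(\sigma)\cdot[\![C]\!](\sigma)\rangle\quad(\sigma\in\Sigma),\qquad
\vdash\langle\Uparrow^{(m(\circlearrowleft))}\rangle\,C\,\langle\Uparrow^{(m(\circlearrowleft))}\rangle.$$

Choice adds these up to $\vdash\langle m\rangle\,C\,\langle[\![C]\!]^\dagger(m)\rangle$. Given a valid triple $\langle\varphi\rangle C\langle\psi\rangle$, apply Exists over $m\in\varphi$. The resulting postcondition is contained in $\psi$, so Consequence finishes the derivation. ∎

**Theorem 3.4 (Relative Completeness).** *If $\vDash\langle\varphi\rangle C\langle\psi\rangle$, then $\vdash\langle\varphi\rangle C\langle\psi\rangle$.*

*Proof.* We show that the basic commands are complete and that each construct preserves completeness. By Lemma 3.3, we need only derive the exact output from $m=\eta(\sigma)$.

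- **$a$ and $\mathsf{skip}$.** The triple is an axiom or an instance of Skip.
- **$\mathsf{assume}\ e$.** Apply Assume with $u=[\![e]\!](\sigma)$, noting that $\eta(\sigma)\cdot u=u\cdot\eta(\sigma)$.
- **$C_1;C_2$.** Apply Seq with $\theta=\{[\![C_1]\!](\sigma)\}$. Both premises are valid, hence derivable.
- **$C_1+C_2$.** Since $\{m\}\vDash\mathsf{true}$, Plus applies with $\psi_i=\{[\![C_i]\!](\sigma)\}$. Again both triples are valid, hence derivable.
- **$C^{\langle e,e'\rangle}$.** Apply Iter with
  $$\varphi_n=\{m_n^\circ\},\qquad\zeta_n=\{m_n(\circlearrowleft)\cdot\eta(\circlearrowleft)\},\qquad\psi_n=\{h^\dagger(m_n^\circ)\},$$
  and with $\psi_\infty$ and $\zeta_\infty$ the singletons of the two summands of (4). Then $\varphi_n\oplus\zeta_n=\{m_n\}$, the weighting $m_0=\eta(\sigma)$ is admissible, and the other side conditions hold by construction. The premise triples are valid. They are derivable because, by the preceding cases, $\mathsf{assume}\ e'$ and $\mathsf{assume}\ e;C$ are complete when $C$ is. By (4), the conclusion is the required triple. ∎

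## 4 Subsumption of Program Logics

Passing to single states also gives the subsumption theorems of [10]. Over the Boolean semiring, a weighting is a countable subset of $\Sigma\cup\{\circlearrowleft\}$. For $P,Q\subseteq\Sigma$, let $\lceil P\rceil$ consist of the nonempty weightings contained in $P$. Each row below defines an assertion $\psi$. The transformer in that row is, by definition, $T(C,Q)=\{\sigma\mid[\![C]\!](\sigma)\in\psi\}$.

| Logic | $T$ | $m\in\psi$ iff |
|---|---|---|
| Partial Hoare Logic | $\mathsf{dwlp}$ | $m\subseteq Q\cup\{\circlearrowleft\}$ |
| Total Hoare Logic | $\mathsf{dwp}$ | $m\subseteq Q$ |
| Lisbon Logic | $\mathsf{awp}$ | $m\cap Q\neq\emptyset$ |
| Angelic Partial Correctness | $\mathsf{awlp}$ | $m\cap(Q\cup\{\circlearrowleft\})\neq\emptyset$ |

**Corollary 4.1 (Subsumption).** *In each row, $P\subseteq T(C,Q)$ iff $\vDash\langle\lceil P\rceil\rangle C\langle\psi\rangle$ iff $\vdash\langle\lceil P\rceil\rangle C\langle\psi\rangle$.*

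*Proof.* Validity at the inputs $\{\sigma\}$, for $\sigma\in P$, is the inclusion. Conversely, $[\![C]\!]^\dagger(m)=\bigcup_{\sigma\in m}[\![C]\!](\sigma)$ for $m\in\lceil P\rceil$, and each $\psi$ is closed under nonempty countable unions. Theorems 3.2 and 3.4 give the second equivalence. ∎

## 5 Case Studies in Boundedness

The following examples justify Remark 1. The proofs above do not depend on them.

**Example 5.1 (Bounding Every Assertion Breaks Completeness).** Take Boolean weights, $\Sigma=\mathbb N$, an action with $[\![a]\!](\sigma)=\mathbb N\cup\{\circlearrowleft\}$, and $L=a^{\langle1,1\rangle}$. Suppose that all assertions must be subsets of $\mathcal W^\infty$. This system is still sound, with Lemma 2.4 justifying True.

In any use of Iter for $L$, the members of $\varphi_1$ do not diverge and so are finite. The members of $\varphi_1\oplus\zeta_1$ are then finite too, so no member of $\varphi_0\oplus\zeta_0$ contains a state. Since $[\![L]\!]^\dagger$ fixes such weightings, the precondition of the conclusion is contained in its postcondition. Every structural rule preserves this containment. Hence the valid singleton triple $\langle\eta(0)\rangle\,L\,\langle\mathbb N\cup\{\circlearrowleft\}\rangle$ is not derivable.

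**Example 5.2 (Iter Needs a Bounded Precondition).** With the same weights and states, run $\mathsf{while}\ x>0\ \mathsf{do}\ x:=x-1$ from $m=\mathbb N$. Then $m_n=\mathbb N$ for all $n$. Without its boxed premise, Iter with $\varphi_n=\{\mathbb N\}$ and $\zeta_n=\{\emptyset\}$ derives the output $\{0,\circlearrowleft\}$. The true output is $\{0\}$. This is the classical obstruction of unbounded nondeterminism [1], also discussed in [10, §1].

**Example 5.3 (Indicative Divergence Needs Weight $0$ or $\top$).** Over $\mathbb N\cup\{\infty\}$, the weighting $\eta(\circlearrowleft)$ belongs to $\mathcal W^\infty$ but is not admissible. For any loop, take $\zeta_n=\{\eta(\circlearrowleft)\}$ and $\zeta_\infty=\{\infty\cdot\eta(\circlearrowleft)\}$. Let $\varphi_n$, $\psi_n$, and $\psi_\infty$ contain only the zero weighting. All unboxed premises of Iter are true, but the conclusion is false by (2). A system allowing this instance cannot be both sound and complete.

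## 6 Related Work

*Outcome Logics.* The semantics, the rules, and the theorem are due to Li, Zilberstein, and Silva [10], building on Zilberstein's complete logic without a divergence outcome [12]. Theirs is the only earlier proof for TOL that we have seen. TOL is also the subject of Li's thesis [9], whose text we have not consulted.

Formula (4) and the singleton assertions in our loop case follow [10]. There, the formula is proved for one start state through two unrolling lemmas, each treating termination and divergence separately, and is then applied to general weightings. Our recurrence treats both parts together, and Lemma 2.5 justifies the passage to general admissible weightings.

*Decomposing Preconditions.* Using Exists to reduce completeness to singleton assertions comes from Hyper Hoare Logic [5] and Outcome Logic [12]. A singleton there still contains an arbitrary set or weighting of states. Baldan et al. [2] give a general account of such decomposition rules.

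The view of programs as linear operators determined by point masses goes back to Kozen [7]. The combination of Scale, Choice, and Exists in Lemma 3.3 also appears in [10], in the derivation of Hoare-style rules. Our simplification is to make it the organizing step of the completeness proof.

*Unbounded Nondeterminism and Limits.* Admissibility is the weighted form, taken from [10], of bounded nondeterminism [1, 3]. Körner et al. [6] study countable nondeterminism in weighted weakest precondition semantics. The appendix of [10] assumes that the semiring operations also preserve infima. We avoid this assumption by showing that conservative weights can be subtracted. Subtraction and its order duality are standard tools for effect monoids [11].

## 7 Conclusion

Soundness and relative completeness of TOL follow from the algebraic laws (1)–(3) and the loop formula (4). The structural rules reduce any valid triple to single start states, where each command rule is exact. Because Lemma 3.3 never inspects the command, it also applies to extensions of the language. A new construct with an admissible denotation preserves completeness as soon as its rules derive its exact output from one state.

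## References

1. K. R. Apt and G. D. Plotkin. Countable nondeterminism and random assignment. *J. ACM* 33(4), 1986.
2. P. Baldan, R. Bruni, F. Ranzato, and D. Rigo. The program logic of abstract interpretation. arXiv:2601.20370, 2026.
3. R.-J. Back. Semantics of unbounded nondeterminism. *ICALP*, 1980.
4. S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7(1), 1978.
5. T. Dardinier and P. Müller. Hyper Hoare Logic: (Dis-)proving program hyperproperties. *PLDI*, 2024. arXiv:2301.10037.
6. S. Körner, O. E. Bøving, and C. Matheja. Countable nondeterminism in weighted programming with an application to mechanized foundations for probabilistic program verification. arXiv:2610.39723, 2026.
7. D. Kozen. Semantics of probabilistic programs. *J. Comput. Syst. Sci.* 22(3), 1981.
8. W. Kuich. Algebraic systems and pushdown automata. In *Algebraic Foundations in Computer Science*, Springer, 2011.
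9. J. Li. *Total Outcome Logic: Unified Reasoning for Nontermination and Branching Effects.* Thesis, Cornell University. doi:10.7298/sxsm-3458.
10. J. Li, N. Zilberstein, and A. Silva. Total Outcome Logic: Unified reasoning for a taxonomy of program logics. arXiv:2411.00197, 2024.
11. A. Westerbaan, B. Westerbaan, and J. van de Wetering. A characterisation of ordered abstract probabilities. *LICS*, 2020. arXiv:1912.10040.
12. N. Zilberstein. Outcome Logic: A unified approach to the metatheory of program logics with branching effects. *ACM TOPLAS*, 2025. arXiv:2401.04594.

## Appendix A: Limits of Weightings

**Lemma A.1 (Cancellation).** *In a conservative semiring, $a+b=a+c$ implies $b=c$.*

*Proof.* Enlarging $a$, we may assume that $a+b=a+c=1$. The map $x\mapsto b+ax$ is total because $ax\le a$, and its iterates from $0$ are the partial sums of $s=\sum_{n\ge0}a^nb$. Thus $s$ is defined and $s=b+as$. Choose $r$ with $s+r=1$. Then

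$$s+ar=b+a(s+r)=1,\qquad\text{so}\qquad1=s+(a+c)r=1+cr.$$

Hence $cr=0$, and $c=c(s+r)=\sum_nca^nb$. The same argument, with $b$ and $c$ exchanged and all products reversed, gives $b=\sum_nca^nb$. ∎

For conservative weights $v\le u$, we may therefore write $u-v$ for the unique $w$ with $v+w=u$. The map $v\mapsto u-v$ is an order-reversing involution of $\{v\mid v\le u\}$. So every increasing sequence $v_n\le u$ satisfies

$$\inf_n(u-v_n)=u-\sup_nv_n.\tag{5}$$

*Proof of Lemma 2.5.* Put $a_n(\sigma)=f_n(\sigma)(\circlearrowleft)$, which decreases in $n$. We first show that $a(\sigma)=\inf_na_n(\sigma)$ exists and that

$$\inf_n\Big(m(\circlearrowleft)+\sum_\sigma m(\sigma)a_n(\sigma)\Big)=m(\circlearrowleft)+\sum_\sigma m(\sigma)a(\sigma).\tag{6}$$

- **Indicative weights.** Each sequence $a_n(\sigma)$ takes values in $\{0,\top\}$ and so is eventually constant. This proves (6) when $m$ has finite support. Otherwise $m(\circlearrowleft)=\top$, and both sides are $\top$.
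- **Conservative weights.** The complements $c_n(\sigma)=1-a_n(\sigma)$ increase to some $c(\sigma)$, so $a(\sigma)=1-c(\sigma)$ by (5). Distributivity gives
  $$m(\circlearrowleft)+\sum_\sigma m(\sigma)a_n(\sigma)=|m|-\sum_\sigma m(\sigma)c_n(\sigma),$$
  and likewise for $a$ and $c$. Now (6) follows from (5) and monotone convergence.

Define $f(\sigma)$ by suprema on $\Sigma$ and by $a(\sigma)$ at $\circlearrowleft$. Its support is countable. By monotone convergence, its mass is $\sup_n\big(|f_n(\sigma)^\circ|+a(\sigma)\big)$, where each sum is defined because $a(\sigma)\le a_n(\sigma)$. So $f(\sigma)$ is a weighting. Finally, $f^\dagger(m)=\lim_nf_n^\dagger(m)$ holds at each state by monotone convergence, and at $\circlearrowleft$ by (6). ∎
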